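# Universal properties of dipolar Bose gases beyond the Born and Lee-Huang-Yang approximations

Claude

*Autonomous unpublished manuscript*

**Abstract.** The theory of dipolar condensates and droplets rests on a Born pseudopotential and the Lee-Huang-Yang energy. We derive the leading universal corrections to both. The dipolar length is not renormalized, and the first correction to the scattering amplitude has a closed form that includes all partial waves. For a uniform gas with density $n$ and scattering length $a$, we obtain the corrections to the energy of relative order $na^3\ln(na^3)$ and $(na^3)^{3/2}\ln(na^3)$. The coefficient of the first is a quartic polynomial in the relative dipolar strength. At the stability threshold it is more than twice its value for contact interactions. We discuss the consequences for droplet stability and sound propagation.

## I. Introduction

Gases of magnetic atoms can form self-bound droplets in which quantum fluctuations balance a mean field attraction [1,2]. Their standard description has two ingredients. One is a pseudopotential containing the scattering length $a$ and the dipolar length $a_{\rm dd}$ [3]. The other is the Lee-Huang-Yang (LHY) energy calculated with it [4]. Measured critical atom numbers and Monte Carlo calculations indicate that corrections to this description matter [5].

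Ołdziejewski and Jachymski [6] looked for such corrections in the two-body problem. They fitted numerical scattering amplitudes to the Born form with an energy-dependent dipolar length, and used that length in the mean field and LHY energies. This lowers the critical atom number. However, it requires a choice of collision energy, and it is not a systematic expansion of the many-body problem.

Threshold expansions for an anisotropic $r^{-3}$ potential go back to O'Malley and Fabrikant [7] and have been studied for cold dipoles in Refs. [8,9]. For the many-body problem, exact contact relations [10] and a numerical density functional [11] are available. To our knowledge, the analytic low-density expansion for three-dimensional dipolar bosons still ends at the LHY term [4,12].

More is known for short-range forces. The next term is the universal logarithm of Wu, Hugenholtz and Pines, and Sawada [13], which has recently been studied rigorously [14]. Braaten and Nieto [15] traced it to a running three-body coupling. Braaten, Hammer and Hermans [16] gave the following logarithm, and Tan [17] expressed the constant accompanying Wu's term through few-body parameters.

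In this work we find both logarithms for dipolar bosons. They depend only on $a$ and the bare $a_{\rm dd}$. We use effective field theory at the same level of rigor as Refs. [15,16]: condensation and the asymptotic validity of the loop expansion are assumed, and the coefficients are then calculated exactly.

Section II treats two-body scattering. Section III derives the equation of state, Eq. (23), which is our main result. Section IV applies it to droplets and collective modes, and Section V concludes.

## II. Scattering amplitude

### A. Effective interaction

We set $\hbar=2m=1$ and write $b=a_{\rm dd}$ and $\epsilon=b/a$. The pair potential is $2U(\mathbf r)$, where $U$ is even and

$$
U(\mathbf r)=-\frac{3d(\hat{\mathbf r})}{r^3}+O(r^{-6}),\qquad
d(\hat{\mathbf r})=\hat{\mathbf r}\cdot D\,\hat{\mathbf r}=2bP_2(\hat{\mathbf r}\cdot\hat{\mathbf z}).
\tag{1}
$$

Here $D={\rm diag}(-b,-b,2b)$, and the tail has the Fourier transform $4\pi d(\hat{\mathbf k})$. The scattering length $a$ is that of the full potential. We stay away from threshold resonances and denote by $R$ the largest microscopic length, including $|a|$ and $|b|$. The scattering amplitude is $-t(\mathbf k,\mathbf k')$, and $\mathbf q=\mathbf k-\mathbf k'$. For bosons only its part even in $\mathbf k'$ matters.

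The coefficient of the dipolar term is fixed at every positive energy. For bounded $U$,

$$
4\pi t=\tilde U(\mathbf q)+\langle\mathbf k'|U(k^2+i0+\nabla^2-U)^{-1}U|\mathbf k\rangle .
$$

The function $(1+r)Ue^{i\mathbf k\cdot\mathbf r}$ depends continuously on $\hat{\mathbf k}$ in $L^2$. The resolvent, multiplied on both sides by $(1+r)^{-1}$, is bounded by the limiting absorption principle [18]. The second term is therefore continuous at $\mathbf q=0$, and the direction-dependent part of the forward limit of $t$ is exactly $d(\hat{\mathbf q})$. A Born form with a modified dipolar length can only be an approximate fit.

At momenta well below $1/R$ the interaction can be replaced by

$$
v_{\mathbf k}=8\pi\left[A(\hat{\mathbf k})+h(\hat{\mathbf k})k^2\right],\qquad A=a+d,
\tag{2}
$$

together with a three-body term $g_3|\psi|^6/6$. Here $h$ is a quadratic form. Power divergences are absorbed in the couplings and will be dropped.

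To see that this list is complete, represent each term $D_{ii}k_i^2/k^2$ by the exchange of a field $\chi_i$ with action $(\nabla\chi_i)^2$. The atoms feel a potential $\phi$ linear in $\partial_i\chi_i$. This theory is local, so its counterterms are local. There are no closed atom loops in vacuum, so neither the $\chi_i$ propagator nor its one-body vertex is renormalized (see also Ref. [19]).

A uniform time-dependent shift of $\phi$ only changes the phase of $\psi$. Thus $\phi|\psi|^4$ can occur only together with a time derivative, in a combination that the field equation eliminates. Parity, time reversal and Galilean invariance then leave the terms listed. Further terms, including the $k^3$ term of the van der Waals tail, first affect the energy density at order $n^4$, up to logarithms.

### B. Term linear in momentum

At lowest order $t=A(\hat{\mathbf q})$. The entire term of order $k$ is the one-loop integral

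$$
t_1=-\int\frac{d^3p}{2\pi^2}\,\frac{A(\mathbf p-\mathbf k)A(\mathbf p-\mathbf k')}{p^2-k^2-i0},
\tag{3}
$$

where $A$ depends only on the direction of its argument. Its imaginary part is $-k$ times the average of the numerator over the sphere $p=k$.

For the real part we reduce to scalar integrals, a standard method that has also been applied to iterated pion exchange [20]. Put $k=1$, and let $s$ and $c$ be the sine and cosine of half the scattering angle. Define

$$
\Delta_0=p^2-1-i0,\qquad \Delta_1=(\mathbf p-\mathbf k)^2,\qquad \Delta_2=(\mathbf p-\mathbf k')^2,
$$

and $I[F]={\rm Re}\int F\,d^3p/2\pi^2$. In the limit of vanishing screening, the scalar integrals of Coulomb scattering are [21]

$$
I\!\left[\frac1{\Delta_0\Delta_1}\right]=\frac\pi4,\qquad
I\!\left[\frac1{\Delta_1\Delta_2}\right]=\frac{\pi}{4s},\qquad
I\!\left[\frac1{\Delta_0\Delta_1\Delta_2}\right]=0 .
$$

Let $\langle\cdot\rangle_\varphi$ be the average over the complex circle $\mathbf p=(\mathbf k+\mathbf k')/2+is\,\mathbf e$. The unit vector $\mathbf e$ is normal to $\mathbf q$ and makes an angle $\varphi$ with $\mathbf k+\mathbf k'$. On this circle $\Delta_1=\Delta_2=0$ and $\Delta_0=-2s(s-ic\cos\varphi)$, so $\langle1/\Delta_0\rangle_\varphi=-1/(2s)$. For every real polynomial $P(\mathbf p)$,

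$$
I\!\left[\frac{P}{\Delta_0\Delta_1\Delta_2}\right]
=\frac{\pi}{4s}\left\langle\frac P{\Delta_0}\right\rangle_\varphi
+\frac{\pi}{16s^2}\left[P(\mathbf k)+P(\mathbf k')\right].
\tag{4}
$$

It suffices to check three cases, which span all polynomials when $0<s<1$.

1. If $P$ is $1$ or the component of $\mathbf p$ normal to the scattering plane, both sides vanish.
2. If $P=\Delta_2P'$, both sides equal $\pi P'(\mathbf k)/4$. Indeed, put $\mathbf p=\mathbf k+\xi\hat{\mathbf n}$. A term of $P'$ of degree $j\ge1$ in $\xi$ gives the principal value $\int_{-\infty}^\infty\xi^{j-1}d\xi/(\xi+2\hat{\mathbf n}\cdot\mathbf k)$, whose finite part is zero. The case $P=\Delta_1P'$ is analogous.
3. If $P=\Delta_0P'$, average $P'$ over rotations about the line through $\mathbf k$ and $\mathbf k'$. The result is a polynomial in $\Delta_1,\Delta_2$ with constant term $\langle P'\rangle_\varphi$. Its other terms give scaleless integrals.

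In Eq. (3), $P$ vanishes at $\mathbf k$ and $\mathbf k'$. On the circle it is independent of $a$ and equals

$$
s^4\left|(\hat{\mathbf q}+i\mathbf e)\cdot D(\hat{\mathbf q}+i\mathbf e)\right|^2
=9b^2s^4\left[1-\zeta\sin^2(\varphi-\varphi_d)\right]^2 .
$$

Here $\zeta=1-(\hat{\mathbf q}\cdot\hat{\mathbf z})^2$, and $\varphi_d$ is the azimuth of $\hat{\mathbf z}$ about $\mathbf q$. We have $\langle e^{2ij\varphi}/(s-ic\cos\varphi)\rangle_\varphi=(-\lambda)^{|j|}$ with $\lambda=(1-s)/(1+s)$. Hence

$$
{\rm Re}\,t_1=\frac{9\pi}{8}kb^2s^2\left[1-\zeta+\frac{3\zeta^2}8-\lambda\zeta\Big(1-\frac\zeta2\Big)\cos2\varphi_d+\frac{\lambda^2\zeta^2}{8}\cos4\varphi_d\right].
\tag{5}
$$

In backward scattering, the $P_2$ component of Eq. (5) imitates a relative increase of $b$ by $3\pi kb/14$. For Dy this is $0.9\%$ at 10 nK and $2.7\%$ at 100 nK. The shifts fitted in Ref. [6] have the same sign and are larger. Since Eq. (5) is not of the Born form, such a shift depends on how the fit is made.

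The $s$-wave projection of Eq. (5) is $3\pi kb^2/10$. The value quoted from Fabrikant in Ref. [9] corresponds to $57\pi kb^2/175$, so we check ours independently. The standing wave solving $u''+u-6u/r^2=\sin r/r^3$ is $u=\frac1{12}\cos r-\frac1{4r}\sin r$. The radial second Born term is then the finite part (f.p.)

$$
\frac{36}5kb^2\ {\rm f.p.}\!\int_0^\infty\frac{u\sin r}{r^3}\,dr=\frac{36}{5}kb^2\Big(\frac{\pi}{12}-\frac\pi{24}\Big)=\frac{3\pi}{10}kb^2 .
$$

This coefficient is not needed in Section III.

### C. Logarithmic term

At order $k^2$, a logarithm can only accompany the two-loop divergence absorbed by $h$. In even partial waves, therefore,

$$
t=A(\hat{\mathbf q})+t_1+\big[\eta(\hat{\mathbf k})+\eta(\hat{\mathbf k}')\big]k^2\ln(kR)+O(k^2),
\tag{6}
$$

with a quadratic form $\eta$. We read it off from the zero-energy solution

$$
\psi=1+\frac{\psi_1}r+\frac{\psi_2}{r^2}+\frac{\psi_3+\Gamma\ln(r/R)}{r^3}+\dots,
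$$

which applies for $R\ll r\ll1/k$. The equation $\nabla^2\psi=U\psi$ gives $[j(j-1)-L^2]\psi_j=-3d\,\psi_{j-1}$, where $L$ is the angular momentum. For $j=3$ the left side has an additional term $-5\Gamma$, which is a pure $d$ wave. Solving in turn,

$$
\psi_1=-a+\frac d2,\qquad
\psi_2=-\frac{3b^2}5+\Big(\frac{3b^2}7-\frac{3ab}2\Big)P_2+\frac{6b^2}{35}P_4,\qquad
\Gamma=-\frac9{35}b(a+b)\,d .
$$

A $d$ wave $r^{-3}$ continues to the outgoing wave $-k^2e^{ikr}/3r$. Cutting off the logarithm at $r\sim1/k$ shows that the traceless part of $\eta$ is $-\Gamma/3$.

The isotropic part follows from the effective range integral $-k^2\int^{1/k}\langle\psi^2\rangle r^2dr$, where the brackets denote an angular average. Since $2\langle\psi_3\rangle=-\langle d\psi_2\rangle$, the $r^{-3}$ coefficient of $\langle\psi^2\rangle$ is $-2a\langle\psi_2\rangle=6ab^2/5$. This agrees with Fabrikant's $s$-wave logarithm [7,9]. Altogether,

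$$
\eta=\frac35ab^2+\frac3{35}b(a+b)\,d .
\tag{7}
$$

The coupling $h$ at momentum scale $k$ is thus $\eta\ln(kR)$ plus a constant.

## III. Effective many-body theory for dipolar bosons

Consider a uniform gas at zero temperature with $a>0$ and $-1/2<\epsilon<1$, so that $A>0$. Recombination is neglected. Define

$$
x=na^3,\qquad \kappa^2=16\pi na,\qquad g=8\pi a,\qquad
Q_l=\int_0^1\left[1+\epsilon(3z^2-1)\right]^{l/2}dz .
$$

We take $v_0=g$, as for a spherical sample. Another shape only adds its dipolar Hartree energy.

By dimensional analysis, a diagram with $\ell$ loops and vertices $A$ contributes at relative order $x^{\ell/2}$. The one-loop term is the LHY energy. It is the many-body counterpart of Eq. (3), so putting $t_1$ into the pseudopotential as well would count that loop twice.

At relative order $x$ there are only the two-loop diagrams and the term $g_3n^3/6$. The coefficient of $n^3\ln n$ therefore depends on $a$ and $D$ alone, and any convenient potential can be used to find it. We choose

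$$
v_{\mathbf k}=8\pi A(\hat{\mathbf k})f(k/\Lambda),\qquad \kappa\ll\Lambda\ll1/a .
$$

Here $f\ge0$ is smooth, equals 1 on $[0,1]$ and vanishes beyond 2. The parameter $a$ of this model differs from its scattering length by a relative amount $O(a\Lambda)$, which matters only at higher loop order.

### A. Two-loop energy

We use the collective variables of Bogoliubov and Zubarev [22], $\rho_{\mathbf k}=N^{-1/2}\sum_je^{-i\mathbf k\cdot\mathbf r_j}$, with $\partial_{\mathbf k}=\partial/\partial\rho_{\mathbf k}$. Apart from the mean field constant, the chain rule gives

$$
H=\sum_{\mathbf k}\Big[k^2(\rho_{\mathbf k}\partial_{\mathbf k}-\partial_{\mathbf k}\partial_{-\mathbf k})+\frac{nv_{\mathbf k}}2(\rho_{\mathbf k}\rho_{-\mathbf k}-1)\Big]
+\frac1{\sqrt N}\sum_{\mathbf k,\mathbf p}\mathbf k\cdot\mathbf p\,\rho_{\mathbf k+\mathbf p}\partial_{\mathbf k}\partial_{\mathbf p},
\tag{8}
$$

where all subscripts are nonzero. For each momentum define

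$$
u=\frac{nv}{k^2},\qquad \alpha=\sqrt{1+2u},\qquad E=k^2\alpha,\qquad w=\alpha-1,\qquad y=1-\frac1\alpha .
$$

Factor $\exp(-\frac14\sum w_{\mathbf k}\rho_{\mathbf k}\rho_{-\mathbf k})$ out of the wave function, and introduce the creation operators $c_{\mathbf k}=\rho_{\mathbf k}-\partial_{-\mathbf k}/\alpha_{\mathbf k}$. The first sum in Eq. (8) becomes

$$
\tfrac12\sum_{\mathbf k}(E_{\mathbf k}-k^2-nv_{\mathbf k})+\sum_{\mathbf k}E_{\mathbf k}c_{\mathbf k}\partial_{\mathbf k}.
$$

In the second sum we must substitute

$$
\rho_{\mathbf k}=c_{\mathbf k}+\frac{\partial_{-\mathbf k}}{\alpha_{\mathbf k}},\qquad
\partial_{\mathbf k}\to\frac{\alpha_{\mathbf k}+1}{2\alpha_{\mathbf k}}\partial_{\mathbf k}-\frac{\alpha_{\mathbf k}-1}2c_{-\mathbf k}.
$$

For $\mathbf k_1+\mathbf k_2+\mathbf k_3=0$ let

$$
M_\pm=\sum_{i<j}\mathbf k_i\cdot\mathbf k_j(\alpha_i\pm1)(\alpha_j\pm1),\qquad S=k_1^2+k_2^2+k_3^2 .
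$$

The symmetrized coefficients of $ccc$ and $\partial\partial\partial$ are $M_-/(12\sqrt N)$ and $M_+/(12\sqrt N\alpha_1\alpha_2\alpha_3)$. Second-order perturbation theory has $3!$ contractions and gives the energy density

$$
e_2=-\frac1{24n}\iint\frac{M_+M_-}{\alpha_1\alpha_2\alpha_3\sum_iE_i},\qquad
\iint\equiv\int\frac{d^3k_1\,d^3k_2}{(2\pi)^6}.
$$

Now $M_+=M_--2\sum_iE_i$ and $2\sum_{i<j}\mathbf k_i\cdot\mathbf k_j=-S$. Terms $\mathbf k_i\cdot\mathbf k_j\,y_iy_j$ integrate to zero by parity. We recover the known weak-coupling formula [22]

$$
e_2=\frac1{24n}\iint G,\qquad
G=Sy_1y_2y_3-\frac{M_-^2}{\alpha_1\alpha_2\alpha_3\sum_iE_i}.
\tag{9}
$$

The derivation has not used isotropy of $v$.

### B. Isolating the logarithm

Two parts of $G$ only renormalize $a$. We subtract them by defining

$$
\tilde G=G-Su_1u_2u_3-\sum_{i\ne j}(y_i-u_i)k_j^2u_j^2 .
\tag{10}
$$

The first subtraction contributes an energy exactly proportional to $n^2$, which is the third Born correction to the mean field term. The second contributes $\frac n4\int(y-u)\int v^2/k^2$. This is the second Born correction to the LHY term, proportional to $\Lambda n^{5/2}$, plus $O(n^3)$. Neither contains $n^3\ln n$.

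Let $\tilde G_4$ be the term of $\tilde G$ quartic in $u$, which is its lowest Taylor term. For $k_1\le k_2\le k_3$ we claim

$$
|\tilde G|\lesssim\frac{\kappa^8}{k_1^2k_3^4}\quad(k_3\ge\kappa),\qquad
|\tilde G-\tilde G_4|\lesssim\frac{\kappa^{10}}{k_1^4k_3^4}\quad(k_1\ge\kappa).
\tag{11}
$$

To see this, rearrange Eq. (10) as

$$
\begin{aligned}
\tilde G={}&(y_1-u_1)\left[k_1^2u_2u_3-(k_2^2u_2-k_3^2u_3)(u_2-u_3)\right]+Sy_1(y_2y_3-u_2u_3)\\
&-\sum_{i\neq1}\sum_{j\ne i}(y_i-u_i)k_j^2u_j^2-\frac{M_-^2}{\alpha_1\alpha_2\alpha_3\sum_iE_i}.
\end{aligned}
$$

We have $0\le y\le w\le u\lesssim\kappa^2/k^2$, $|y-u|\le3u^2/2$ and $k_2\ge k_3/2$. Since $v$ is even and smooth away from zero, each difference between the values at $\mathbf k_2$ and $\mathbf k_3$ gains a factor $k_1/k_3$. The square bracket is thus $O(\kappa^4k_1^2/k_3^4)$. In the same way,

$$
M_-=\mathbf k_2\cdot\mathbf k_3\,w_2w_3+w_1\mathbf k_1\cdot(\mathbf k_2w_2+\mathbf k_3w_3)=O(\kappa^4/k_3^2).
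$$

This gives the first bound. Replacing each factor by its leading Taylor term leaves an error smaller by $\kappa^2/k_1^2$, which gives the second.

By Eq. (11), the integral of $\tilde G$ over $k_1<\kappa<k_3$ is $O(\kappa^8)$. So is the integral of $\tilde G-\tilde G_4$ over $k_1>\kappa$. The region $k_3>\Lambda$ also gives $O(\kappa^8)$, because $\tilde G$ vanishes for $k_3>4\Lambda$. Finally, for $k_3<\kappa$ we have $|G|\lesssim\kappa^2$, and the subtractions are bounded by the integrable function $\kappa^6/(k_1^2k_2^2)$. These estimates are uniform on $-1/2\le\epsilon\le1$.

Below the cutoff, $\tilde G_4$ is homogeneous of degree $-6$ and obeys the first bound of Eq. (11). Its integral over the shape of the momentum triangle converges absolutely, and the integral over the size gives a logarithm:

$$
\iint\tilde G=\frac{K[\langle\tilde G_4\rangle]}{32\pi^3}\ln\frac\Lambda\kappa+O(\kappa^8),\qquad
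K[F]=\frac4\pi\int_{-1}^1dc\int_0^\infty p^2F\,dp .
\tag{12}
$$

In $K$ we set $k_1=1$, $k_2=p$ and $\hat{\mathbf k}_1\cdot\hat{\mathbf k}_2=c$. The brackets now average over orientations of the triangle.

We will split $\tilde G_4$ into pieces that separately diverge as $k_i^{-4}$. To do so, impose the symmetric restriction $k_i^2>\delta^2S$ and keep the constant term as $\delta\to0$. The leading singularities are even in $c$. The subleading ones, and the terms caused by the $c$ dependence of the limits, are odd in $c$ and integrate to zero.

We may therefore relabel momenta in each piece and take the finite part of the $p$ integral. Pieces that are Laurent polynomials in $p$ then vanish. These include $Su_i^2u_j^2$ and the quartic part of the subtraction in Eq. (10). Equality up to such pieces and relabelling is written $\doteq$.

Put $Z=\sum_{i<j}u_iu_j$ and $B=\sum_{i<j}(k_i^2+k_j^2)u_iu_j$. To leading order $M_-=SZ/2-B$, and $y=u-3u^2/2+\dots$. Hence

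$$
\begin{aligned}
\tilde G_4&\doteq-\tfrac32Su_1u_2u_3\sum_iu_i-\tfrac14SZ^2+ZB-\frac{B^2}S\\
&\doteq-u_1u_2u_3\sum_{i\ne j}k_i^2u_j-\frac{B^2}S .
\end{aligned}
\tag{13}
$$

Expanding $B^2$ and using $(k_1^2+k_2^2)(k_1^2+k_3^2)=k_1^2S+k_2^2k_3^2$, we find

$$
\tilde G_4\doteq-6(8\pi n)^4\left[A_1^2A_2A_3(F_1+F_2+F_3)+A_1^2A_2^2F_4\right],
\tag{14}
$$

$$
F_1=\frac1{k_1^4k_2^2},\qquad F_2=\frac1{k_1^2k_2^2k_3^2},\qquad F_3=\frac1{k_1^4S},\qquad F_4=F_3+\frac1{k_1^2k_2^2S}.
$$

Since $\ln(\Lambda/\kappa)=-\frac12\ln x+{\rm const}$, the energy density contains $\frac12gn^2\,Wx\ln x$, where

$$
a^4W=4K\!\left[\langle A_1^2A_2A_3\rangle(F_1+F_2+F_3)+\langle A_1^2A_2^2\rangle F_4\right].
\tag{15}
$$

### C. Evaluation of the coefficient

The moments of $\sum_i\gamma_id_i$ over orientations are rotational invariants of the traceless matrix $T=\sum_i\gamma_i(\hat{\mathbf k}_i\hat{\mathbf k}_i-\frac13)$. In degrees two, three and four they must be multiples of ${\rm tr}\,T^2$, ${\rm tr}\,T^3$ and $({\rm tr}\,T^2)^2$. The multiples follow from $\langle P_2^2\rangle=1/5$, $\langle P_2^3\rangle=2/35$ and $\langle P_2^4\rangle=3/35$. For coplanar directions, with $\sigma_{ij}=|\hat{\mathbf k}_i\times\hat{\mathbf k}_j|^2$, this gives

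$$
\langle d_1d_2\rangle=\tfrac25b^2(2-3\sigma_{12}),\qquad
\langle d_1d_2d_3\rangle=\tfrac4{35}b^3\left[4-3(\sigma_{12}+\sigma_{13}+\sigma_{23})\right],
$$

$$
\langle d_1^2d_2d_3\rangle=\tfrac57\left[\langle d_1^2\rangle\langle d_2d_3\rangle+2\langle d_1d_2\rangle\langle d_1d_3\rangle\right].
$$

Consequently

$$
\frac{\langle A_1^2A_2A_3\rangle}{a^4}=1+\frac65\epsilon^2(4-X)+\frac8{35}\epsilon^3(8-3X)+\frac{24}{35}\epsilon^4(2-X+3Y),
\tag{16}
$$

where $X=2\sigma_{12}+2\sigma_{13}+\sigma_{23}$ and $Y=\sigma_{12}\sigma_{13}$. The average multiplying $F_4$ has the same form with $X=4\sigma_{12}$ and $Y=\sigma_{12}^2$.

In the variables of Eq. (12), with $\sigma=1-c^2$,

$$
k_3^2=1+p^2+2pc,\quad S=2(1+p^2+pc),\quad
\sigma_{12}=\sigma,\quad\sigma_{13}=\frac{\sigma p^2}{k_3^2},\quad\sigma_{23}=\frac{\sigma}{k_3^2}.
$$

All integrands are invariant under $(p,c)\to(-p,-c)$, so we may take half the integral over the whole $p$ axis. We then use

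$$
{\rm f.p.}\!\int_{-\infty}^\infty\frac{p^j\,dp}{p^2-2p\cos\vartheta+1}=\frac{\pi\cos j\vartheta}{\sin\vartheta},\qquad
\int_{-\infty}^\infty\frac{dp}{k_3^4}=\frac\pi{2\sigma^{3/2}},\qquad
\frac1{Sk_3^2}=\frac1{pc}\Big(\frac1S-\frac1{2k_3^2}\Big).
$$

By relabelling, we replace $X$ by $5\sigma_{12}$ and $Y$ by $\sigma_{12}\sigma_{23}$ in the $F_2$ term. In the $F_3$ term we replace $X$ by $4\sigma_{12}+\sigma_{23}$. With $z_1=(1-c^2)^{-1/2}$ and $z_2=(4-c^2)^{-1/2}$, the remaining integrands in $c$ are as follows.

| | $K[F]$ | $K[FX]$ | $K[FY]$ |
|---|---|---|---|
| $F_1$ | $0$ | $2\sigma(4c^2-1)z_1$ | $2\sigma^2(2c^2-1)z_1$ |
| $F_2$ | $2z_1$ | $10\sigma z_1$ | $\sigma z_1$ |
| $F_3$ | $(c^2-2)z_2$ | $\sigma[z_1+(4c^2-9)z_2]$ | $\sigma^2[(3-c^2)z_2-(3-4c^2)z_1]$ |
| $F_4$ | $c^2z_2$ | $4\sigma c^2z_2$ | $\sigma^2c^2z_2$ |

The moments $\int_{-1}^1c^jz_2\,dc$ for $j=0,2,4,6$ are $\frac\pi3$, $\frac{2\pi}3-\sqrt3$, $2\pi-\frac{7\sqrt3}2$ and $\frac{20\pi}3-12\sqrt3$. Those of $z_1$ are $\pi$, $\frac\pi2$, $\frac{3\pi}8$ and $\frac{5\pi}{16}$. The integrals therefore take the following values.

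| | $K[F]$ | $K[FX]$ | $K[FY]$ |
|---|---|---|---|
| $F_1$ | $0$ | $0$ | $-\pi/2$ |
| $F_2$ | $2\pi$ | $5\pi$ | $\pi/2$ |
| $F_3$ | $-\sqrt3$ | $\sqrt3-11\pi/6$ | $3\sqrt3/2-29\pi/24$ |
| $F_4$ | $2\pi/3-\sqrt3$ | $10\sqrt3-16\pi/3$ | $10\pi/3-6\sqrt3$ |
| Sum | $8\pi/3-2\sqrt3$ | $11\sqrt3-13\pi/6$ | $17\pi/8-9\sqrt3/2$ |

Inserting the last row into Eqs. (15) and (16), we obtain

$$
\boxed{\begin{aligned}
W(\epsilon)={}&\frac83(4\pi-3\sqrt3)+\frac45(77\pi-114\sqrt3)\,\epsilon^2\\
&+\frac{16}{105}(167\pi-294\sqrt3)\,\epsilon^3+\frac{36}{35}(37\pi-76\sqrt3)\,\epsilon^4 .
\end{aligned}}
\tag{17}
$$

In decimals,

$$
W\approx19.654+35.559\,\epsilon^2+2.350\,\epsilon^3-15.837\,\epsilon^4 .
\tag{18}
$$

No expansion in $\epsilon$ has been made. The constant term is Wu's coefficient [13], and $W(1)\approx41.73$.

Equation (15) holds for any traceless symmetric $D$ with $A>0$, and it is a rotational invariant of degree at most four in $D$. The axial case fixes every such invariant. For the non-axial interactions of microwave-dressed molecules [23], Eq. (17) therefore holds with

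$$
\epsilon^2\to\frac{{\rm tr}D^2}{6a^2},\qquad
\epsilon^3\to\frac{{\rm tr}D^3}{6a^3},\qquad
\epsilon^4\to\Big(\frac{{\rm tr}D^2}{6a^2}\Big)^2 .
\tag{19}
$$

### D. Equation of state

The next logarithm follows from the renormalization argument of Refs. [15,16]. At relative order $x^{3/2}$ the energy consists of three-loop diagrams with vertices $A$, and one-loop diagrams with one insertion of $g_3$ or $h$. Their sum is independent of the renormalization scale. If we choose that scale to be $\kappa$, the diagrams contain no explicit $\ln x$, and all logarithms sit in the couplings.

The coupling $h$ does not contribute at order $n^3$, so $W$ fixes the running of $g_3$. Equation (7) fixes that of $h$. Up to constants,

$$
g_3=24\pi a^4W\ln x,\qquad h=\tfrac12\eta\ln x .
\tag{20}
$$

The running of $h$ has no counterpart for contact interactions.

These couplings shift $v_{\mathbf k}$ by $\delta v=g_3n+8\pi hk^2$ in the Bogoliubov energy. With $\beta^2=16\pi nA(\hat{\mathbf k})$, the finite parts of $\int_0^\infty k^j(k^2+\beta^2)^{-1/2}dk$ are $2\beta^3/3$ for $j=3$ and $-8\beta^5/15$ for $j=5$. Thus

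$$
\delta e=\frac n2\int\frac{d^3k}{(2\pi)^3}\frac{\delta v}{\alpha}
=\frac n{4\pi^2}\Big\langle\frac23g_3n\beta^3-\frac{64\pi}{15}h\beta^5\Big\rangle .
\tag{21}
$$

This equals $\frac12gn^2\,W'x^{3/2}\ln x$, with

$$
W'(\epsilon)=\frac{64}{\sqrt\pi}WQ_3-\frac{2048\sqrt\pi}{175}\left[7\epsilon^2Q_5+\epsilon(1+\epsilon)(Q_7-Q_5)\right].
\tag{22}
$$

Restoring units, so that $g=4\pi\hbar^2a/m$, the energy density is

$$
\boxed{e=\frac{gn^2}2\left[1+\frac{128}{15\sqrt\pi}Q_5\,x^{1/2}+(W\ln x+C)\,x+W'x^{3/2}\ln x+O(x^{3/2})\right].}
\tag{23}
$$

The first two terms are those of Ref. [4]. The constant $C$ is independent of density and depends on the short-range potential through $g_3$. At $\epsilon=0$, Eq. (22) gives $W'=64W/\sqrt\pi$, in agreement with Eq. (41) of Ref. [16].

## IV. Results

### A. Droplet stability

In the local density approximation, the first logarithm adds the potential

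$$
\tfrac32\,gW a^3|\psi|^4\ln\!\big(a^3|\psi|^2\big)
\tag{24}
$$

to the extended Gross-Pitaevskii equation, where $|\psi|^2=n$. The dipolar term keeps its bare strength.

Droplets require $\epsilon>1$, where the uniform Bogoliubov spectrum has unstable modes. Like Ref. [6], we use the uniform-gas energy in this regime, and we keep its real part. This is an additional assumption. It is best justified for $\epsilon-1\ll1$, where droplets are dilute and ${\rm Im}\,Q_5=O((\epsilon-1)^3)$.

Define the critical atom number $N_c$ by the vanishing of the droplet energy. Without the new term, this condition and stationarity under dilations read

$$
E_{\rm kin}+E_{\rm MF}+E_{\rm LHY}=0,\qquad 2E_{\rm kin}+3E_{\rm MF}+\tfrac92E_{\rm LHY}=0 .
$$

It follows that $N\,dE/dN=E_{\rm kin}+2E_{\rm MF}+\frac52E_{\rm LHY}=-E_{\rm LHY}$. A small additional energy $\delta E$ therefore gives $\delta N_c/N_c=\delta E/E_{\rm LHY}$, or

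$$
\frac{\delta N_c}{N_c}=\frac{15\sqrt\pi}{128\,Q_5}\,\frac{\int x^3(W\ln x+C)\,d^3r}{\int x^{5/2}\,d^3r}.
\tag{25}
$$

Here $x(\mathbf r)$ is the unperturbed profile. The formula holds for the full solution and also within the Gaussian ansatz of Ref. [6]. For a Gaussian with peak value $x_0$ and $\epsilon$ close to one,

$$
\frac{\delta N_c}{N_c}\approx2.54\sqrt{x_0}\,\big[\ln x_0+O(1)\big].
\tag{26}
$$

Sufficiently dilute droplets thus bind with fewer atoms than LHY theory predicts. Reference [6] proposed a shift in this direction, and here it arises without any change of the dipolar length.

The undetermined constant matters at present experimental densities. At $x_0=10^{-4}$ the logarithm alone gives about $-23\%$. For nondipolar hard spheres, however, $C/W\approx8.5$ [17], and a constant of that size would cancel most of the effect. We therefore do not claim a quantitative explanation of the measurements in Refs. [2,5].

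### B. Collective modes

At long wavelengths, superfluid hydrodynamics gives the sound velocity from the compressibility and the dipolar Hartree field:

$$
mc_s^2=n\left[e''(n)+g\epsilon(3\cos^2\theta-1)\right],
$$

where $\theta$ is the angle to the dipole axis. Equation (23) yields

$$
\begin{aligned}
\frac{mc_s^2}{gn}={}&1+\epsilon(3\cos^2\theta-1)+\frac{16}{\sqrt\pi}Q_5x^{1/2}
+\Big(3W\ln x+3C+\frac52W\Big)x\\
&+\frac{35}8W'x^{3/2}\ln x+O(x^{3/2}).
\end{aligned}
\tag{27}
$$

This applies in the stable regime and needs no continuation to $\epsilon>1$. There $W>0$, so the first logarithm lowers $c_s^2$ by the same amount in every direction.

## V. Conclusions

We have carried the low-density expansion of the dipolar Bose gas past the LHY term. Its two leading logarithms are fixed by the scattering length and the bare dipolar length, through Eqs. (17) and (22). In the two-body problem, the leading energy dependence is given by Eqs. (5)–(7) and cannot be absorbed into the dipolar length.

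The constant $C$ remains to be determined for realistic potentials. This requires a three-body calculation or a Monte Carlo equation of state in the stable regime, where Eq. (23) leaves $C$ as the only unknown through order $x^{3/2}\ln x$. A controlled treatment of droplets with $\epsilon-1$ of order one also remains open.
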